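\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ev}{\mathrm{ev}}

\title{An odd-primary obstruction to desuspending the Snaith splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how many suspensions the Snaith splitting of a double loop space requires at an odd prime $p$. We prove that the summand of weight $p^j$ cannot be split off $\Omega^2S^{2n+1}$ with fewer than $2j$ suspensions. Hence the splitting does not exist after two suspensions, or after any finite number of them. The last conclusion extends to $\Omega^2\Sigma^2X$ for every simply connected $X$ of finite type whose reduced $p$-local homology is nonzero and torsion-free. The obstruction is the operation $\psi^p/p$ on odd $K$-theory, which ties together all the summands of $p$-power weight.
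\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\begin{flushright}
\begin{minipage}{0.6\textwidth}
\small\itshape
The rule is, jam to-morrow and jam yesterday---but never jam to-day.

\medskip
\hfill --- Lewis Carroll, \textup{Through the Looking-Glass}
\end{minipage}
\end{flushright}

\medskip

Much of unstable homotopy theory rests on the fact that one suspension takes $\Omega\Sigma X$ apart. For connected $X$, the James splitting \cite{James}
\[
\Sigma\Omega\Sigma X\simeq \textstyle\bigvee_{w\geq1}\Sigma X^{\wedge w}
\]
provides the Hopf invariants, and with them the EHP sequence. One would like the same tool for two loops. Snaith \cite{Snaith} found it stably:
\[
\Sigma^\infty\Omega^2\Sigma^2X\simeq\textstyle\bigvee_{w\geq1}\Sigma^\infty D_wX
\qquad\qquad
D_wX:=\mathrm{Conf}_w(\mathbb{R}^2)_+\wedge_{\Sigma_w}X^{\wedge w}
\]
The problem is to decide whether $\Sigma^\infty$ can be replaced by $\Sigma^t$ for some finite $t$, the obvious candidate being $t=2$.

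Any single summand can be reached in finitely many steps. Cohen, May and Taylor \cite{CMT} constructed projections $\Sigma^t\Omega^2\Sigma^2X\to\Sigma^tD_wX$ with $t$ depending on $w$, and F.~Cohen \cite{Cohen83} showed that $t=2w$ is enough. At the prime $2$ no $t$ works for all $w$ at once, by work of Kirley \cite{Kirley} and Cohen--Mahowald \cite{CM}. This leaves the odd primes, where the question of whether two suspensions suffice goes back to \cite{Cohen83}. The case of an odd sphere is of particular interest because of its relation to the fiber $W_n$ of the double suspension; see \cite{Cohen83,Amelotte}. In that case Gray \cite{Gray} obtained a partial decomposition
\[
\Sigma^2\Omega^2S^{2n+1}\simeq\Sigma^2(S^{2n-1}\times BW_n)
\]
and we know of no earlier obstruction to completing it.

We show that it cannot be completed. Fix an odd prime $p$, localize all spaces at $p$, and let $n\geq 1$. Write $D_w:=D_wS^{2n-1}$, and let $x_j\in H_{2np^j-1}(\Omega^2S^{2n+1};\FF_p)$ be the class carried by the top cell of $D_{p^j}$. Our first result bounds the number of suspensions from below (thm.~\ref{bound}).

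\begin{thmA}[Lower bound for the Snaith projections]
Let $j\geq1$. If a map
\[
\Sigma^t\Omega^2S^{2n+1}\longrightarrow\Sigma^tD_{p^j}
\]
is nonzero on $x_j$, then $t\geq 2j$.
\end{thmA}

So two suspensions, and even three, already fail in weight $p^2$. The same mechanism restricts all self-maps (thm.~\ref{rigid}).

\begin{thmB}[Rigidity of self-maps]
Let $f$ be a self-map of $\Sigma^t\Omega^2S^{2n+1}$, and let $d_i(f)\in\FF_p$ be the coefficient of $x_i$ in $f_*x_i$ with respect to the monomial basis. Then $d_i(f)$ takes the same value for all $i>t/2$.
\end{thmB}

Stably, these coefficients can be prescribed independently. Our last result excludes every decomposition into finite pieces, whether or not it is Snaith's, and goes beyond spheres (thm.~\ref{nosplit}).

\begin{thmC}[No finite desuspension]
Let $X$ be $S^1$, or a simply connected space of finite type such that $\widetilde H_*(X;\ZZ_{(p)})$ is nonzero and torsion-free. Then there is no $t$ for which $\Sigma^t\Omega^2\Sigma^2X$ is a retract of a wedge of finite complexes.
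\end{thmC}

The proofs use the operation $\theta=\psi^p/p$ on $K^{-1}$, which comes from Atiyah \cite{Atiyah} and was developed as an unstable invariant by Bousfield \cite{Bousfield}. Each double suspension multiplies $\theta$ by $p$, so its effect on a given torsion class is eventually forgotten. However, we find classes
\[
e_1\overset{\theta}{\longmapsto}e_2\overset{\theta}{\longmapsto}e_3\overset{\theta}{\longmapsto}\cdots
\qquad\qquad e_j\in \widetilde K^{-1}(D_{p^j})\cong\ZZ/p^j
\]
where the arrows hold up to units and $e_j$ is divisible by $p^{j-1}$. This divisibility keeps the link from $e_j$ to $e_{j+1}$ visible through $2j-1$ suspensions.

We do not determine the exact number of suspensions needed in weight $p^j$, which now lies between $2j$ and $2p^j$. In particular, our bound is compatible with splitting off the single Moore space $D_p$ after two suspensions.

Section 1 contains the facts about $\theta$ that we need. Section 2 computes the $K$-theory of the summands $D_w$ and constructs the classes $e_j$. The three theorems are proved in section 3, and section 4 lists the questions that remain.

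\section{An unstable operation in $K$-theory}

This section isolates the part of the argument that applies to arbitrary spaces. The first subsection describes how $\theta$ behaves under suspension. The second computes it on classes that come from divided powers.

Throughout, $H_*$ is homology with coefficients in $\FF_p$, the spectrum $K$ is $p$-completed periodic complex $K$-theory, and $\nu$ is the $p$-adic valuation.\subsection{Behavior under suspension}

There is a natural operation $\theta$ on $K^0$ of spaces such that $\psi^px=x^p+p\theta x$. It preserves reduced classes and satisfies
\[
\theta(x+y)=\theta x+\theta y-\textstyle\sum_{0<a<p}\frac1p\binom pa x^ay^{p-a}
\qquad\qquad
\theta(xy)=\psi^p(x)\,\theta y+\theta(x)\,y^p
\]
even in the presence of torsion \cite{Atiyah,Bousfield}. For a connected pointed space $A$, put
\[
M(A):=\widetilde K^{-1}(A)=\widetilde K^0(\Sigma A)
\]
This group depends only on the stable homotopy type of $A$. In particular, a map $f\colon\Sigma^tA\to\Sigma^tB$ induces $f^*\colon M(B)\to M(A)$. The action of $\theta$ on $M(A)$ is not a stable invariant.

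\begin{lem}\label{commute}
The operation $\theta$ is additive on $M(A)$. If $f\colon\Sigma^tA\to\Sigma^tB$ is a map and $t\leq 2k+1$, then
\[
f^*\theta z=\theta f^*z\qquad\text{for all } z\in p^kM(B)
\]
\end{lem}

\begin{proof}
Products of reduced classes vanish on a suspension, which gives additivity. Let $b\in\widetilde K^0(S^2)$ be the Bott class and let $y\in\widetilde K^0(\Sigma A)$. Since $\psi^pb=pb$ and $y^p=0$, the product formula gives $\theta(by)=pb\,\theta y$ in $\widetilde K^0(\Sigma^3A)\subset K^0(S^2\times\Sigma A)$. By iteration, Bott periodicity identifies $\theta$ on $\widetilde K^0(\Sigma^{2k+1}A)$ with $p^k\theta$ on $M(A)$.

After suspending $f$ we may assume that $t=2k+1$, so $f^*$ commutes with $p^k\theta$. For $z=p^kg$ we get
\[
f^*\theta z=f^*(p^k\theta g)=p^k\theta(f^*g)=\theta f^*z\qedhere
\]
\end{proof}

\subsection{Divided powers}

For $i\geq1$ set
\[
c_i:=-\frac1p\cdot\frac{(p^{i+1})!}{((p^i)!)^p}
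\]
Since $\nu((p^i)!)=(p^i-1)/(p-1)$, this is a $p$-adic unit.

\begin{lem}\label{divided}
Let $J$ be a simply connected space with $K^0(J)$ torsion-free, and let $\gamma_w\in\widetilde K^0(J)$ satisfy $w!\,\gamma_w=\gamma_1^w$ for all $w\geq1$. Let $\ev\colon\Sigma\Omega J\to J$ be the evaluation map. Then in $M(\Omega J)$ we have
\[
\theta(\ev^*\gamma_{p^i})=c_i\,\ev^*\gamma_{p^{i+1}}\qquad\text{for all } i\geq1
\]
\end{lem}

\begin{proof}
We have $\psi^p\gamma_1=p\delta$, where $\delta:=(p-1)!\,\gamma_p+\theta\gamma_1$ is a reduced class. Put $q=p^i$. As there is no torsion, we may compute rationally:
\[
\theta\gamma_q=\frac{\psi^p\gamma_q-\gamma_q^p}{p}=\frac{p^{q-1}}{q!}\,\delta^q+c_i\gamma_{pq}
\]
The coefficient of $\delta^q$ is a $p$-adic integer. The map $\ev^*$ commutes with $\theta$ and kills the product $\delta^q$.
\end{proof}

Lemma \ref{commute} detects such a relation only on highly divisible classes, which suggests the next notion.

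\begin{definition}
A \emph{$\theta$-chain} on $A$ is a sequence $(\varepsilon_i)_{i\geq1}$ in $M(A)$ such that, for every $i$,
\begin{enumerate}
\item $\varepsilon_i=p^{i-1}g_i$ for some $g_i\in M(A)$ with $p^ig_i=0$
\item $\theta\varepsilon_i=c_i\varepsilon_{i+1}$
\end{enumerate}
\end{definition}

\section{$K$-theory of the Snaith summands}

Here we construct a $\theta$-chain of nonzero classes on $Z:=\Omega^2S^{2n+1}$. The first subsection recalls the stable splitting and the homology of $Z$. The second computes the $K$-theory of each summand, and the third locates the chain inside it.

\subsection{The weight splitting}\label{weights}

For connected $X$, May's theorem \cite{May} identifies $\Omega^2\Sigma^2X$ with the free $E_2$-space on the pointed space $X$. Since $\Sigma^\infty_+X\simeq\Sph\vee\Sigma^\infty X$, it follows that
\begin{equation}\label{free}
\Sigma^\infty_+\Omega^2\Sigma^2X\simeq\textstyle\bigvee_{w\geq0}\Sigma^\infty D_wX
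\end{equation}
is the free $E_2$-ring spectrum on $\Sigma^\infty X$, graded by \emph{weight} $w$. This derivation of the Snaith splitting is due to R.~Cohen \cite{RCohen}. The equivalence is multiplicative and natural in $X$. It carries the $w$-th stage $F_w$ of the May filtration to the wedge of the summands of weight at most $w$.

Now take $X=S^{2n-1}$. We use the following form of F.~Cohen's calculation.

\begin{prop}[{\cite{Cohen76}}]\label{homology}
There is an isomorphism of algebras
\[
H_*Z\cong\Lambda(x_0,x_1,\dots)\otimes\FF_p[y_1,y_2,\dots]
\qquad |x_i|=2np^i-1\qquad |y_i|=2np^i-2
\]
where $x_i$ and $y_i$ have weight $p^i$, and $\widetilde H_*D_w$ is the part of weight $w$. The class $x_{i+1}$ is obtained from $x_i$ by the top Dyer--Lashof operation, and every $x_i$ has nonzero homology suspension in $H_*\Omega S^{2n+1}$. For $i\geq1$, the Milnor derivations satisfy
\[
Q_0x_i=y_i\qquad\qquad Q_1x_{i+1}=\pm y_i^p
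\]
and their remaining values on generators are zero.
\end{prop}

Put $M_w:=M(D_w)$, so that $M(Z)=\prod_{w\geq1}M_w$. We write $z[w]$ for the component of $z\in M(Z)$ in $M_w$.

\subsection{The groups}

Clearly $M_1\cong\ZZ_p$. The mod $p$ $K$-theory of $Z$ is known from Yamaguchi's work \cite{Yamaguchi}. We need the orders of the integral groups, and we obtain them by Adams' method of decomposing homology over the exterior algebra $E:=\Lambda(Q_0,Q_1)$.

\begin{prop}\label{groups}
For $w\geq2$ there is an isomorphism $M_w\cong\ZZ/p^{\nu(w)}$. If $q=p^i$ with $i\geq1$, and $\pi\colon D_q\to S^{2nq-1}$ is a stable map which is nonzero on $x_i$, then the image of $\pi^*$ is the subgroup of order $p$ in $M_q$.
\end{prop}

\begin{proof}
Suppose first that $p\mid w$, so that $x_0$ does not occur in $\widetilde H_*D_w$. By proposition \ref{homology}, the $Q_0$-homology of $\widetilde H_*D_w$ vanishes, and its $Q_1$-homology is the weight $w$ part of
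\[
\Lambda(x_1)\otimes\textstyle\bigotimes_{i\geq1}\FF_p[y_i]/(y_i^p)
\]
If $w=\sum w_ip^i$ is the expansion in base $p$, put $y(w):=\prod y_i^{w_i}$ and $s(w):=\sum w_i$. The $Q_1$-homology has the basis $y(w)$, $x_1y(w-p)$. Since $s(w-p)=s(w)-1+(\nu(w)-1)(p-1)$, we find
\begin{equation}\label{gap}
|y(w)|-|x_1y(w-p)|=2(p-1)(\nu(w)-1)-1
\end{equation}

A finite graded $E$-module is a sum of free modules and lightning flashes \cite[part III, sec.~16]{Adams}. Each finite lightning flash contributes a total of two dimensions to the $Q_0$- and $Q_1$-homology. So $\widetilde H_*D_w$ is the sum of a free module and a single $Q_0$-acyclic flash. The latter has a basis $a_1,b_1,\dots,a_l,b_l$ with
\[
Q_0a_r=b_r\qquad\qquad Q_1a_r=b_{r+1}\qquad\qquad b_{l+1}:=0
\]
Its $Q_1$-homology is spanned by $b_1$ and $a_l$, and $|b_1|-|a_l|=2(p-1)(l-1)-1$. We compare this with \eqref{gap}. As $1\not\equiv-1$ modulo $2(p-1)$, we get $|b_1|=|y(w)|$ and $l=\nu(w)$.

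Let $\ell$ be the connective Adams summand. The $E_2$-page of the Adams spectral sequence for $\ell\wedge D_w$ is the homology of $\widetilde H_*D_w\otimes\FF_p[v_0,v_1]$ with respect to $v_0Q_0+v_1Q_1$. The free summands contribute classes in filtration zero which are killed by $v_1$. The flash contributes
\[
\FF_p[v_0,v_1]\{b_1,\dots,b_l\}\big/(v_0b_r+v_1b_{r+1})
\]
which lies in even stems and is free over $\FF_p[v_1]$ on $b_1,\dots,b_l$. A differential would have to start in an odd stem, on a class killed by $v_1$, and end in this $v_1$-torsion-free module. So there are no differentials.

We have $v_0^{l-1}b_1=\pm v_1^{l-1}b_l\neq0$. Hence $\widetilde\ell_m(D_w)$ is, for large $m$, cyclic of order $p^l$ if $m\equiv|b_1|$ modulo $2(p-1)$, and zero otherwise. Inverting $v_1$ gives $\widetilde K_0(D_w)\cong\ZZ/p^{\nu(w)}$ and $\widetilde K_1(D_w)=0$. By the universal coefficient theorem,
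\[
M_w\cong\ZZ/p^{\nu(w)}\qquad\qquad\widetilde K^0(D_w)=0
\]

If $w\equiv1$ modulo $p$, multiplication by $x_0$ is a stable equivalence $\Sigma^{2n-1}D_{w-1}\simeq D_w$, so $M_w\cong\widetilde K^0(D_{w-1})=0$. If $w\not\equiv0,1$, then $\widetilde H_*D_w=0$, and again $M_w=0$.

Finally, let $w=q=p^i$. The only monomials of weight $q$ and degree at least $2nq-2$ are $x_i$ and $y_i$. Collapsing the lower cells of a minimal stable cell structure therefore factors $\pi$ as
\[
D_q\longrightarrow P:=S^{2nq-2}\cup_pe^{2nq-1}\longrightarrow S^{2nq-1}
\]
The second map is a unit multiple of the pinch map, so it induces a surjection onto $M(P)\cong\ZZ/p$. The first map sends $b_1$, which is a unit multiple of $y_i$, to a generator of the bottom homology group. By the spectral sequence above it is onto on $\widetilde K_0$, hence injective on $M$.
\end{proof}

\begin{ex}
The summand $D_{p^2}$ has four stable cells, and its homology is a flash of length two:
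\[
y_2\xleftarrow{\;Q_0\;}x_2\xrightarrow{\;\pm Q_1\;}y_1^p\xleftarrow{\;Q_0\;}x_1y_1^{p-1}
\]
Its reduced integral homology is killed by $p$, whereas $M_{p^2}\cong\ZZ/p^2$.
\end{ex}

\subsection{The chain}

We can now see that the subgroups of order $p$ in the groups $M_{p^i}$ are linked by $\theta$.

\begin{prop}\label{chain}
There is a $\theta$-chain $(e_i)$ on $Z$ such that $e_i$ generates the subgroup of order $p$ in $M_{p^i}$. If a stable self-map of $D_{p^i}$ multiplies $x_i$ by $d\in\FF_p$, then it multiplies $e_i$ by $d$.
\end{prop}

\begin{proof}
Let $J:=\Omega S^{2n+1}\simeq BZ$. Then $\Sigma^\infty_+J$ is the bar construction of the augmented ring spectrum $\Sigma^\infty_+Z$, and $\ev\colon\Sigma Z\to J$ is the inclusion of its first filtration. The grading \eqref{free} thus gives a splitting $\Sigma^\infty_+J\simeq\bigvee_w B_w$ for which $\ev$ sends $\Sigma D_w$ to $B_w$.

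The integral homology of $J$ is free, with one generator in each degree $2nw$. This generator has weight $w$, since $H_*(Z;\mathbb{Q})$ is exterior on a class of weight one. It follows that $B_w\simeq S^{2nw}$.

Let $\gamma_w\in\widetilde K^0(J)$ be pulled back from a generator of $\widetilde K^0(B_w)$. Its Chern character is concentrated in degree $2nw$, where it generates $H^{2nw}(J;\ZZ_p)$. The cohomology of $J$ is a divided power algebra and the Chern character is injective. So we can rescale the $\gamma_w$ by units to arrange that $w!\,\gamma_w=\gamma_1^w$.

Define $e_i:=\ev^*\gamma_{p^i}$, which lies in $M_{p^i}$. The map $\Sigma D_{p^i}\to B_{p^i}$ is nonzero on $x_i$ by proposition \ref{homology}. By proposition \ref{groups}, $e_i$ is therefore $p^{i-1}$ times a generator of $M_{p^i}\cong\ZZ/p^i$. Lemma \ref{divided} gives $\theta e_i=c_ie_{i+1}$.

For the last statement, recall that $2np^i-1$ is the top dimension of a minimal stable cell structure on $D_{p^i}$. Stable maps $D_{p^i}\to S^{2np^i-1}$ are thus classified by $H^{2np^i-1}(D_{p^i};\ZZ_{(p)})\cong\ZZ/p$, that is, by their value on $x_i$. Precomposition with the given self-map multiplies this value by $d$.
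\end{proof}

\section{Obstructions to splitting}

A stable map need not preserve weights, so knowing $\theta$ on the classes $e_i$ is not quite enough. The first subsection shows that the other weights cannot interfere. The second deduces theorems A and B, and the third proves theorem C.

\subsection{Separating the weights}

We first restrict the matrix entries of $\theta$ with respect to the weight splitting.

\begin{lem}\label{matrix}
For $z\in M(Z)$, the component $(\theta z)[w]$ depends only on the components $z[v]$ with $v\leq w$ and $v\equiv w$ modulo $p-1$.
\end{lem}

\begin{proof}
Restriction to $F_w$ commutes with $\theta$, and it is the projection onto $\bigoplus_{v\leq w}M_v$. Hence
\[
(\theta z)[w]=\textstyle\sum_{v\leq w}\theta_{w,v}(z[v])
\]
for some homomorphisms $\theta_{w,v}\colon M_v\to M_w$.

Let $u$ be a primitive root modulo $p$, and let $\varphi\colon Z\to Z$ be induced by the map of degree $u$ on $S^{2n-1}$. It preserves the splitting, and $\varphi^*$ commutes with $\theta$. As a double loop map it commutes with products, Bocksteins and the top Dyer--Lashof operation, so it acts on $\widetilde H_*D_v$ by $u^v$. By the Atiyah--Hirzebruch spectral sequence, $\varphi^*-u^v$ is nilpotent on the reduced mod $p$ $K$-theory of $D_v$, and hence on $M_v/p$.

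So $\varphi^*$ acts on the cyclic module $M_v$ by a scalar $\lambda_v\equiv u^v$ modulo $p$, and $(\lambda_w-\lambda_v)\theta_{w,v}=0$. If $v\not\equiv w$ modulo $p-1$, then $\lambda_w-\lambda_v$ is a unit and $\theta_{w,v}=0$.
\end{proof}

For sufficiently divisible classes, only two weights are left.

\begin{lem}[Linking lemma]\label{link}
Let $q=p^i$ with $i\geq1$, and let $z\in p^{i-1}M(Z)$ satisfy $pz=0$. Write $z[q]=d\,e_i$ with $d\in\FF_p$. Then
\[
(\theta z)[q]=0\qquad\qquad(\theta z)[pq]=c_id\,e_{i+1}
\]
\end{lem}

\begin{proof}
Since $M_1$ is torsion-free, $z[1]=0$. If $v\geq2$ is not a multiple of $q$, then $p^{i-1}M_v=0$ by proposition \ref{groups}, so $z[v]=0$. Among the multiples $q,2q,\dots,pq$, only the first and the last are congruent to $q$ modulo $p-1$. By lemma \ref{matrix}, we may therefore replace $z$ by
\[
z[q]+z[pq]=d\,e_i+d'e_{i+1}
\]
for some $d'\in\FF_p$. Applying $\theta$ gives $c_id\,e_{i+1}+c_{i+1}d'e_{i+2}$, whose two terms have weights $pq$ and $p^2q$.
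\end{proof}

\subsection{Odd spheres}

A Snaith projection in weight $w$ restricts on $F_w$ to the collapse map $F_w\to D_w$. For $w=p^j$ it is thus nonzero on $x_j$, and the next theorem applies to it.

\begin{thm}[Lower bound for the Snaith projections]\label{bound}
Let $j\geq1$. If $s\colon\Sigma^tZ\to\Sigma^tD_{p^j}$ is nonzero on $x_j$, then $t\geq2j$.
\end{thm}

\begin{proof}
Put $q=p^j$ and suppose that $t\leq2j-1$. Write $e\in M(D_q)$ for the class $e_j$, regarded as a class on the space $D_q$. The operation $\theta$ of that space is additive and $M(D_q)$ is cyclic, so $\theta e=\lambda e$ for some $\lambda\in\FF_p$.

Let $z:=s^*e$. It is divisible by $p^{j-1}$ and killed by $p$. By proposition \ref{chain} and the hypothesis, $z[q]=d\,e_j$ with $d\neq0$. Lemma \ref{commute} with $k=j-1$ gives
\[
\theta z=s^*\theta e=\lambda z
\]
Now apply lemma \ref{link}. In weight $q$ it shows that $\lambda d=0$, so $\lambda=0$ and $\theta z=0$. In weight $pq$ it shows that $(\theta z)[pq]=c_jd\,e_{j+1}\neq0$, a contradiction.
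\end{proof}

We prove theorem B for a general target, as this is the form needed afterwards.

\begin{thm}[Rigidity]\label{rigid}
Let $(\varepsilon_i)$ be a $\theta$-chain on a space $A$ and let $f\colon\Sigma^tZ\to\Sigma^tA$ be a map. Define $d_i(f)\in\FF_p$ by $(f^*\varepsilon_i)[p^i]=d_i(f)\,e_i$. Then
\[
d_{i+1}(f)=d_i(f)\qquad\text{for all } i>t/2
\]
\end{thm}

\begin{proof}
The hypothesis says that $t\leq2(i-1)+1$. Since $\varepsilon_i$ is divisible by $p^{i-1}$, lemma \ref{commute} gives
\[
c_i\,f^*\varepsilon_{i+1}=f^*\theta\varepsilon_i=\theta f^*\varepsilon_i
\]
In weight $p^{i+1}$, the left side is $c_id_{i+1}(f)\,e_{i+1}$. By lemma \ref{link}, the right side is $c_id_i(f)\,e_{i+1}$.
\end{proof}

For $A=Z$ and $\varepsilon_i=e_i$, proposition \ref{chain} identifies $d_i(f)$ with the coefficient of $x_i$ in $f_*x_i$. This proves theorem B.

\subsection{Other double suspensions}

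The bottom cell of a space $X$ is rarely a retract. When the homology is torsion-free it becomes one after smashing with $K$, and this suffices to transport the chain.

\begin{lem}\label{transport}
Let $X$ be as in theorem C and put $A:=\Omega^2\Sigma^2X$. For some $n\geq1$, there are a map $\iota\colon Z=\Omega^2S^{2n+1}\to A$ and a $\theta$-chain $(\varepsilon_i)$ on $A$ such that $\iota^*\varepsilon_i=e_i$ for all $i$.
\end{lem}

\begin{proof}
Let $S^m\to X$ be a bottom cell, and put $J':=\Omega S^{m+2}$ and $Z':=\Omega J'$. We first choose maps
\[
h\colon J'\to J=\Omega S^{2n+1}\qquad\qquad\sigma\colon Z\to Z'\qquad\qquad\Omega h\circ\sigma\simeq\mathrm{id}
\]
If $m$ is odd, take $2n+1=m+2$ and identity maps. If $m$ is even, take $2n+1=2m+3$ and use Serre's odd-primary decomposition $\Omega S^{m+2}\simeq S^{m+1}\times\Omega S^{2m+3}$ \cite{Serre}. Let $\iota$ be $\sigma$ followed by the map $Z'\to A$.

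The Atiyah--Hirzebruch spectral sequence of $X$ collapses, so $K\wedge X$ is a free $K$-module with the bottom cell as part of a basis. Choose a $K$-linear retraction $\rho\colon K\wedge X\to K\wedge S^m$. By \eqref{free}, $K\wedge A_+$ and $K\wedge Z'_+$ are the free $E_2$-algebras over $K$ on these two modules. Thus $\rho$ induces a retraction $r$ of augmented $E_2$-algebras, and then a map of algebras $\bar r$ on bar constructions:
\[
r\colon K\wedge A_+\to K\wedge Z'_+\qquad\qquad
\bar r\colon K\wedge(\Omega\Sigma^2X)_+\to K\wedge J'_+
\]
Both induce maps on $K$-cohomology, and these commute with $\ev^*$ by naturality of the bar filtration.

Define $\varepsilon_i:=r^*(\Omega h)^*e_i$. Then $\iota^*\varepsilon_i=e_i$, and the first condition for a $\theta$-chain is inherited from $e_i$. The second needs an argument, because $r$ is not a map of spaces. Note that
\[
\varepsilon_i=\ev^*\gamma'_{p^i}\qquad\text{where}\qquad\gamma'_w:=\bar r^*h^*\gamma_w
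\]
By the Bott--Samelson theorem, $K_*(\Omega\Sigma^2X)$ is the tensor algebra on the free module $\widetilde K_*(\Sigma X)$. This module consists of primitives, since $\Sigma X$ is a suspension. The same description holds for $K_*(J')$, and $\bar r_*$ is the algebra map given by $\Sigma\rho$ on generators. So $\bar r_*$ is a map of coalgebras, and its dual $\bar r^*$ is a ring map.

It follows that $w!\,\gamma'_w=(\gamma'_1)^w$ in the torsion-free ring $K^0(\Omega\Sigma^2X)$. Lemma \ref{divided} now gives $\theta\varepsilon_i=c_i\varepsilon_{i+1}$.
\end{proof}

\begin{thm}[No finite desuspension]\label{nosplit}
Let $X$ be $S^1$, or a simply connected space of finite type such that $\widetilde H_*(X;\ZZ_{(p)})$ is nonzero and torsion-free. Then there is no $t$ for which $\Sigma^t\Omega^2\Sigma^2X$ is a retract of a wedge of $p$-local finite complexes.
\end{thm}

\begin{proof}
Take $A$, $\iota$ and $(\varepsilon_i)$ from lemma \ref{transport}. Suppose that the identity of $\Sigma^tA$ factors through such a wedge $W$. After suspending we may assume that everything is simply connected. Choose $j>t/2$.

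The $p$-local complex $F_{p^j}\subset Z$ is finite, so the composite $\Sigma^tF_{p^j}\to\Sigma^tA\to W$ lands, up to homotopy, in a finite subwedge $W'$. Let $f$ be the composite
\[
\Sigma^tZ\xrightarrow{\;\Sigma^t\iota\;}\Sigma^tA\longrightarrow W\longrightarrow W'\subset W\longrightarrow\Sigma^tA
\]
where the third map collapses the other summands. It agrees with $\Sigma^t\iota$ on $\Sigma^tF_{p^j}$, so $d_j(f)=1$. By theorem \ref{rigid}, $d_i(f)=1$ for all $i\geq j$.

On the other hand, $K^0(W')$ and $K^1(W')$ are finitely generated $\ZZ_p$-modules, so their torsion is killed by some $p^N$. Since $\varepsilon_i$ is $p^{i-1}$ times a torsion class, $f^*\varepsilon_i=0$ for $i>N$. This contradicts $d_i(f)=1$.
\end{proof}

\begin{ex}
The classifying space of the infinite braid group maps to $\Omega^2_0S^2\simeq\Omega^2S^3$ by a homology isomorphism \cite{Cohen76}. It is therefore stably a wedge of finite complexes. At each odd prime, the case $X=S^1$ shows that none of its finite suspensions is such a wedge.
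\end{ex}

\begin{rem}
The universal phantom map out of a complex $Y$ is null precisely when $\Sigma Y$ is a retract of the wedge of the suspended skeleta of $Y$ \cite{GM}. For $X$ as in theorem \ref{nosplit}, the universal phantom map out of $\Sigma^t\Omega^2\Sigma^2X$ is thus essential for every $t$, although it is stably null.
\end{rem}

\section{Future directions}

Two questions are left open by our method, one quantitative and one about the class of spaces.

\subsection{The exact number of suspensions}

Let $t(w)$ be the least $t$ for which the collapse map $\Sigma^tF_w\to\Sigma^tD_w$ extends over $\Sigma^t\Omega^2S^{2n+1}$. Theorem \ref{bound} and \cite{Cohen83} give
\[
2j\leq t(p^j)\leq 2p^j
\]
The operation $p^j\theta$ vanishes on every class killed by $p^j$, so lemma \ref{commute} gives no information beyond the lower bound.

\begin{ques}
Is $t(p^j)=2j$ for every odd prime $p$ and every $j\geq1$?
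\end{ques}

\subsection{Torsion spaces}

Lemma \ref{transport} uses a free summand of $K\wedge X$. For Moore spaces, one would need the analogue of proposition \ref{groups}. For $K$-acyclic complexes, the natural replacement for $\theta$ is the total power operation in Morava $E$-theory, which double suspension multiplies by an Euler class.

\begin{ques}
Is there a noncontractible, simply connected, $p$-local finite complex $X$ for which the Snaith splitting of $\Omega^2\Sigma^2X$ exists after finitely many suspensions?
\end{ques}

\end{document}
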